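# BQP hardness of constant-temperature thermalization for commuting Hamiltonians

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the relaxation of a system of qubits that is weakly coupled to a heat bath. Thermal dynamics is known to be universal for quantum computation when the temperature is inverse polynomial in the size of the computation. We show that constant temperature suffices. From any quantum circuit we construct a time-independent Hamiltonian whose terms commute and have constant locality, degree and strength. The system starts in the maximally mixed state, and all qubits couple to the bath in the same way. After polynomial time a designated qubit holds the answer of the circuit. Predicting thermal relaxation at constant temperature is therefore $\mathsf{BQP}$-complete under randomized reductions. The system is a fault-tolerant quantum computer that needs no external clock, control or state preparation.

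## 1 Introduction

How much computation a system can perform while it relaxes in a heat bath is a question that goes back at least to Bennett's Brownian computer [Ben82]. Dissipation is universal for quantum computation if one may design the jump operators [VWC09], but a heat bath does not allow this. In the standard weak-coupling model, due to Davies [Dav74], the jumps are determined by the Hamiltonian and the couplings, and every transition is accompanied by its reverse. At constant temperature, the couplings that should drive the computation also damage every qubit at a constant rate.

Chen, Huang, Preskill and Zhou [CHPZ24] and Rouzé, Stilck França and Alhambra [RSA24] proved that thermal dynamics is universal when the inverse temperature $\beta$ is polynomial in the size of the circuit. At constant temperature, Bergamaschi, Chen and Liu [BCL24] gave evidence that sampling from Gibbs states is classically hard, and obtained universality with the help of adaptive measurements. They asked whether universality is possible at constant temperature without that help.

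The same question arises in the theory of self-correction. Commuting Hamiltonians can *store* a qubit at constant temperature in four dimensions [AHHH10], and even in three [BDL26]. Known ways of *computing* on stored qubits apply the gates from outside [BCHM13]. Dünnweber, Styliaris and Trivedi [DST26] constructed an autonomous quantum computer from engineered dissipation, with a threshold proof in discrete time, and asked whether the Hamiltonian approach can be extended to autonomous computation. A related question is raised in [BDL26]. The processor of Pattison, Haah and Preskill [PHP26] needs very little control, but assumes a noiseless global clock. Mizel [Miz14] proposed a ground-state computer and supported its thermal stability by numerical and physical arguments.

In this paper we show that a bath at constant temperature can run an arbitrary quantum computation by itself.

**Theorem (Informal).** *Fix any temperature. Given a commuting local Hamiltonian of bounded degree and strength, couple each qubit of the maximally mixed state to the bath through $X$, $Y$ and $Z$. It is $\mathsf{BQP}$-complete to predict the value of one qubit after polynomial time.*

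As far as we know, this is the first proof of universality for uncontrolled thermal dynamics at a temperature independent of the size of the computation. Our Hamiltonians have bounded degree but are not geometrically local, and the reduction is randomized. The theorem concerns the dynamics, so it does not decide whether the Gibbs state itself is $\mathsf{BQP}$-hard, which is the form of the question in [BCL24].

The starting point is an idea of Gosset, Mehta and Vidick [GMV17], developed further in [NHES21]. Two noncommuting layers $A$ and $B$ commute once they are multiplied by orthogonal projectors on a flag register, yet a process restricted to local moves is still subject to both. In [GMV17] the process is a prover traversing the ground space. Here it is the bath. A thermal jump that flips a flag without raising the energy applies the product of the ground projectors of $B$ and $A$. We choose the layers so that this product is a gate teleportation [GC99]. Similar pairs of layers appear in adiabatic gate teleportation [BF09] and in the tensor network Hamiltonians of [ABN24].

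The main difficulty is timing. An encoded qubit of constant size survives for only a constant time, so consecutive gates must fire within a constant time of each other. Moreover, detailed balance forces the gates to act back on whatever schedules them. We schedule them with a front that moves through a metastable classical system built from expanders, as in classical fault tolerance [Pip85]. We control the back-action by combining monotone coupling [Lig85] with a sprinkling argument, in the spirit of percolation theory.

Section 2 defines the model and states the threshold theorem that we use. Section 3 contains the construction and its analysis, and Section 4 lists open problems.

## 2 Preliminaries

We call a Hamiltonian *$k$-bounded* if its terms commute, each term acts on at most $k$ qubits and has integer eigenvalues in $[-k,k]$, and each qubit is touched by at most $k$ terms. Matrix entries lie in a fixed number field.

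For a Pauli operator $P_q$ on qubit $q$, write $e^{iHt}P_qe^{-iHt}=\sum_\omega e^{i\omega t}P_q(\omega)$. Thus $P_q(\omega)$ is the part of $P_q$ that raises the energy by $\omega$. We call it *uphill* if $\omega>0$ and *downhill* if $\omega<0$. The Davies generator is
$$\mathcal L(\rho)=\frac12\sum_{q}\sum_{P\in\{X,Y,Z\}}\sum_\omega\gamma(\omega)\Big(P_q(\omega)\rho P_q(\omega)^\dagger-\tfrac12\{P_q(\omega)^\dagger P_q(\omega),\rho\}\Big).$$
Adding $-i[H,\rho]$ would change nothing below, since our states commute with $H$ at all times.

**Definition 1 (Admissible rates).** A function $\gamma:\mathbb R\to[0,1]$ is *$\beta$-admissible* if it is non-increasing, $\gamma(-1)\ge1/2$, and $\gamma(\omega)=e^{-\beta\omega}\gamma(-\omega)$.

The Glauber and Metropolis rates are admissible. For integer $\omega$, we have $\gamma(\omega)\ge 1/2$ downhill and $\gamma(\omega)\le e^{-\beta}$ uphill.

**Definition 2 ($k$-$\mathsf{THERM}(\gamma)$).** The input is a $k$-bounded Hamiltonian, a qubit $q$, and a time $t$ in unary. Let $\rho_0$ be the maximally mixed state and $p=\mathrm{Tr}\big(|1\rangle\langle1|_q\,e^{t\mathcal L}\rho_0\big)$. Decide whether

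- (YES) $p\ge0.99$, or
- (NO) $p\le0.01$,

promised that one of these holds.

We represent $e^{t\mathcal L}$ as the average over quantum trajectories. A trajectory $\psi$ undergoes the jump $P_q(\omega)$ at rate $\frac12\gamma(\omega)\|P_q(\omega)\psi\|^2$. Between jumps it follows, up to normalization,
$$\dot\psi=-\tfrac12\sum_qK_q\psi,\qquad K_q=\tfrac12\sum_{P,\omega}\gamma(\omega)P_q(\omega)^\dagger P_q(\omega).$$
Since the terms commute, $P_q(\omega)$ can be computed from the sum $H_q$ of the terms touching $q$. It commutes with all other terms, and $K_q$ also commutes with $H_q$.

A qubit is a *bit* if its $Z$ operator commutes with every term. Bits that start with definite values keep definite values. On such states $Z$ jumps are trivial, and $X$ and $Y$ jumps agree up to a phase. A bit therefore flips by $X_q(\omega)$ at rate $\gamma(\omega)\|X_q(\omega)\psi\|^2$. If its terms are functions of bits only, this rate is $\gamma$ of the energy change, and $K_q$ acts as a scalar.

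For every $\lambda>0$ and arbitrarily large constants $d$, one can efficiently construct simple $d$-regular graphs with nontrivial normalized eigenvalues at most $\lambda$ in absolute value. Their size $N$ can be taken polynomially close to any target [LPS88]. For any vertex set $U$, the eigenvalue bound gives
$$\#\big\{v:\ \text{the fraction of neighbours of $v$ in $U$ differs from }|U|/N\text{ by more than }\delta\big\}\le\lambda^2N/\delta^2.\tag{1}$$

**Definition 3 (Local random sets).** A random set $F$ is *$\epsilon$-local* if $\Pr[S\subseteq F]\le\epsilon^{|S|}$ for every $S$.

A union of $r$ such sets, however correlated, is $r\epsilon^{1/r}$-local. So is the neighbourhood of such a set in a bipartite graph of degree at most $r$. Both facts follow from a union bound over the at most $r^{|S|}$ ways to account for the elements of $S$.

Our circuits are *layered*. A gate is a preparation of $|0\rangle$ or a unitary on one or two qubits, possibly the identity. A wire leaving layer $i$ either enters layer $i+1$ or is dangling. A dangling wire that leaves before the last layer is *discarded*. Appendix A derives the following form of the threshold theorem from [AB08].

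**Lemma 4 (Fault tolerance).** *There is a finite gate set such that for every $\zeta>0$ there is $\epsilon_0>0$ with the following property. From a circuit $C$ with acceptance probability $p$, one can efficiently compute a layered circuit $\tilde C$ over this set, with an output wire leaving its last layer. Certain sets of gates of $\tilde C$ are called* benign, *and:*

*(a) Every $\epsilon_0$-local set is benign with probability at least $1-\zeta$.*

*(b) Let $F$ be benign. Replace the gates in $F$ by arbitrary linear maps, and apply arbitrary bras to the discarded wires. Every vector $\psi$ in the span of the resulting vectors satisfies $\langle\psi|\,(|1\rangle\langle1|_{\rm out})\,|\psi\rangle=p\|\psi\|^2$.*

## 3 BQP-completeness of THERM

Our main result is the following.

**Theorem 5.** *For every $\beta>0$ there is $k$ such that, for every efficiently computable $\beta$-admissible $\gamma$, the problem $k$-$\mathsf{THERM}(\gamma)$ is in $\mathsf{BQP}$ and is $\mathsf{BQP}$-hard under randomized polynomial-time reductions.*

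We first prove three lemmas. Two concern classical bits and give the clock, and the third concerns a single gate. Throughout, all sizes are polynomial in a parameter $n$, and $o(1)$ refers to $n\to\infty$.

Consider $N$ bits whose terms are functions of bits only. Call their evolution on $[0,t_*]$ *$\eta$-typical* if, for each direction, the number of flips stays within $\eta N/2$ of the time integral of the total flip rate. These differences are martingales of variance at most $Nt_*$. By Doob's inequality, typicality fails with probability at most $8t_*/(\eta^2N)$. Say that a bit is *pushed to $b$* if the value $b$ currently has lower energy than $1-b$.

**Lemma 6 (Relaxation Lemma).** *Suppose that the evolution is $\eta$-typical and $e^{-\beta}\le\eta$. Let $\mu(t)$ be the fraction of bits different from $b$. Then $|\mu(t)-\mu(t_0)|\le|t-t_0|+2\eta$. If all but $\eta N$ bits are pushed to $b$ at each time in $[t_0,t)$, then*
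$$\mu(t)\le e^{-(t-t_0)/2}\mu(t_0)+8\eta,$$
*and at most $(2(t-t_0)+1)\eta N$ flips away from $b$ occur in this interval.*

*Proof.* Subtracting the martingales from $\mu$ leaves a continuous function $\nu$ with $|\nu-\mu|\le\eta$ and $|\dot\nu|\le1$. This gives the first claim. Under the pushing hypothesis, the total rate toward $b$ is at least $(\mu-\eta)N/2$. The total rate away from $b$ is at most $2\eta N$, which gives the last claim. Also $\dot\nu\le-\nu/2+3\eta$, and integrating gives the bound on $\mu$. ∎

We now define the clock, with integer parameters $R,T',\Lambda$ and a $d$-regular expander on $N$ vertices. Put $t_*=100RT'$. Take $20RT'$ *sheets*, each a copy of the vertex set, with a bit $c_v$ at every site. For $v$ in sheet $j\ge2$, let $s_v$ count the neighbours of $v$ in sheet $j-1$ that have value $1$. In sheet $1$ put $s_v=d$.

The rest of the system reads the clock at $L$ sites, called *triggers*. Each trigger has a prescribed *stage* $i\in[3,T'-8]$ and is placed uniformly at random in sheet $20Ri$, with all positions distinct. Every other site receives an independent uniform sign $\xi_v$. Let
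$$H_{\rm clock}=\sum_vc_v\big(d-(10s_v-8d)_+\big)-\Lambda\sum_{v\text{ not a trigger}}\xi_vc_v .$$
We assume that further terms touch the clock only at the triggers, are functions of bits only, and change the energy of flipping a trigger by at most $\Lambda$.

A site prefers the value $1$ once about $90\%$ of its neighbours in the previous sheet have it. A random initial state therefore relaxes to zeros, and a front of ones then advances from sheet $1$. The random signs serve only to hide the triggers: their extreme possible influence looks like a small change in the sign pattern.

**Lemma 7 (Clock Lemma).** *For every $\epsilon\in(0,1)$, all large enough $R$, and every $\Lambda$, there are constants $d$ and $\beta_1$ such that the following holds for $\beta\ge\beta_1$ and $N\ge n^2L^2t_*^4$. There are stopping times $\tau_1,\dots,\tau_{T'}$ and an $\epsilon$-local set of* unpunctual *triggers such that, with probability $1-o(1)$:*

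1. *$\tau_1\ge R$, $\ 2R\le\tau_{i+1}-\tau_i\le100R$, and $\tau_{T'}\le t_*$.*
2. *Every punctual trigger of stage $i$ equals $0$ on $[\tau_{i-2},\tau_i]$ and equals $1$ on $[\tau_i+R,\tau_{i+8}]$.*
3. *Among a prescribed set of $M\ge n$ triggers of stage $i$, at most $\epsilon M$ equal $0$ at each time in $[\tau_i+R,t_*]$.*

*The times and the unpunctual set depend only on the signs, the placement, the initial clock bits, and Poisson processes attached to the clock sites. The probabilities are over these choices.*

*Proof.* Choose $R\ge6$, and then $\eta\le10^{-4}$, so that
$$\varphi:=e^{-(R-6)/2}+(1600R+9)\eta\le\epsilon^2/16.$$
Put $\eta_1=4\cdot10^6\lambda^2$. Choose the expander so that $2501\eta_1\le\eta$ and $d\ge1000(\Lambda+1)$, and let $e^{-\beta_1}=\eta$.

*Comparison.* Let $E_v$ be the energy with $c_v=1$ minus the energy with $c_v=0$. Up to a contribution in $[-\Lambda,\Lambda]$, it equals
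$$d-(10s_v-8d)_+-\sigma_v.$$
Here $\sigma_v\ge0$ is the sum, over the neighbours $u$ of $v$ in the next sheet, of $c_u$ times the increase in $(10s_u-8d)_+$ caused by setting $c_v=1$. By convexity, the displayed expression is non-increasing in all the other clock bits.

Give each site two Poisson processes of rate one, with uniform marks $U\in[0,1]$. At a ring of the first, set $c_v=1$ if $U\le\gamma(E_v)$. At a ring of the second, set $c_v=0$ if $U\le\gamma(-E_v)$. This realizes the true dynamics of the clock.

Let $c^+$ and $c^-$ be clocks with no further terms, in which the triggers are given the signs $+$ and $-$ respectively. Call their sign patterns $\xi^+$ and $\xi^-$. Run them from the same initial state as $c$, with the same rings and marks. Since $\gamma$ is non-increasing, each update preserves the inequalities
$$c^-\le c\le c^+,\tag{2}$$
whatever the rest of the system does.

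The pair consisting of $\xi^+$ and the placement is uniform among all pairs in which every trigger has sign $+$. Hence, *given $\xi^+$ and the whole evolution of $c^+$, the triggers are placed uniformly among the $+$ sites of their sheets*. The density of $\xi^+$ relative to the uniform distribution has second moment $\mathbb E\,2^{|S\cap S'|}$, where $S$ and $S'$ are the site sets of two independent placements. This is at most $(1+L/N)^L$. So $\xi^+$ is within total variation distance $L/\sqrt N$ of uniform. The same statements hold for $\xi^-$.

Call $c^\pm$ *good* if every sheet is $\eta$-typical, starts with density at most $0.51$, and has at least $N/3$ sites of each sign. Both are good with probability $1-o(1)$.

*Motion of the front.* Fix a good $c^\pm$. Let $m_j$ be the density of ones in sheet $j$, with $m_0=1$. We apply (1) with $\delta=1/2000$.

If $m_{j-1}\ge0.901$, all but $\eta_1N$ sites of sheet $j$ have $10s_v-8d\ge1.005d$. These sites are pushed to $1$, and we say that the sheet is *rising*.

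Suppose instead that $m_{j-1}\le0.899$ and $m_j\le0.75$. Then all but $\eta_1N$ sites have $10s_v-8d\le0.995d$. At most $\eta_1N$ sites $u$ of the next sheet have $10(s_u+1)>8d$, so $\sum_v\sigma_v\le10d\eta_1N$. Thus $\sigma_v\le0.004d$ for all but $2500\eta_1N$ sites. All but $\eta N$ sites are therefore pushed to $0$, and we say that the sheet is *falling*.

Let $\theta_j$ be the first time that $m_j\ge0.75$. We claim that sheet $j$ is rising from time $\theta_j$ on, that sheet $j+1$ is falling before $\theta_j$, and that
$$\theta_j+0.1\le\theta_{j+1}\le\theta_j+5.\tag{3}$$
Sheet $1$ is always rising, and Lemma 6 gives $\theta_1\le3$.

Suppose sheet $j$ is rising from $\theta_j$ on, and let $\theta_j'\ge\theta_j$ be the first time that $m_j\ge0.899$. By Lemma 6, $m_j\ge0.901$ from time $\min(\theta_j+2,\theta'_j+0.1)$ on. Sheet $j+1$ is falling before $\min(\theta_j',\theta_{j+1})$, so its density is at most $0.6$ up to that time. Hence $\theta_{j+1}>\theta'_j$, and the first claim of Lemma 6 gives $\theta_{j+1}\ge\theta_j'+0.1$. In particular, sheet $j+1$ is rising from $\theta_{j+1}$ on. It is also rising from $\theta_j+2$ on, and so reaches density $0.75$ by $\theta_j+5$. This proves the claim.

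*The two fronts agree.* Write $\theta_j^\pm$ for these times in $c^\pm$, truncated at $t_*$. By (2), $\theta_j^+\le\theta_j^-$. The two clocks are the same process run with sign patterns whose laws are $2L/\sqrt N$-close, so
$$\mathbb E(\theta_j^--\theta_j^+)\le2t_*L/\sqrt N .$$
There are at most $t_*$ sheets. By Markov's inequality, $\theta_j^-\le\theta_j^++1$ for all $j$, except with probability $2/n$. Define $\tau_i=\theta^+_{20Ri-1}$. Item 1 follows from (3). For $j=20Ri$ we also get
$$\tau_i\le\theta_j^-\le\tau_i+6.\tag{4}$$

*The triggers.* Call a site of sheet $j=20Ri$ *early* if it equals $1$ in $c^+$ at some time in $[\tau_{i-2},\tau_i]$. Call it *late* if it equals $0$ in $c^-$ at some time in $[\theta_j^-+R-6,\theta_j^-+800R]$. If $c^+$ is not good, declare no site early, and likewise for $c^-$ and late sites.

In $c^+$ the sheet is falling on $[0,\tau_i)$, and in $c^-$ it is rising from $\theta_j^-$ on. Use Lemma 6 to count the wrong bits at the start of each window and the wrong flips during it. This shows that at most $\varphi N$ sites are early and at most $\varphi N$ are late.

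The early sites are determined by $\xi^+$ and $c^+$. Given these, any $r$ triggers are all early with probability at most $(\varphi N/(N/3-L))^r\le(4\varphi)^r$. The same bound holds for late triggers. Call a trigger unpunctual if it is early or late. The unpunctual set is $2\sqrt{4\varphi}$-local, hence $\epsilon$-local. Item 2 follows from (2) and (4).

Finally, at each time after $\theta_j^-+R-6$, at most a fraction $3\varphi\le\epsilon/2$ of the $-$ sites in sheet $j$ equal $0$ in $c^-$. The sheet passes through at most $1+Nt_*$ configurations in expectation. By Hoeffding's inequality for sampling without replacement and a union bound, item 3 fails with probability at most $(1+Nt_*)e^{-\epsilon^2M/2}+o(1)=o(1)$. ∎

We turn to the gates. Besides preparations and unitaries we allow a *test*, which has one input, no output, and applies the bra $\langle1|$. Write $V_g$ for the linear map of a gate $g$.

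We encode a qubit in the code with stabilizers $XXXX$, $ZZII$ and $IIZZ$, and denote encoded states by a bar. Every single-qubit Pauli has a nontrivial syndrome in this code. Each wire $e$ gets a code block $O_e$, with code projector $\Pi_e$. If $e$ is not dangling, it also gets a single qubit $I_e$. Let $\Phi_e$ project onto $|\Phi\rangle=(|\bar00\rangle+|\bar11\rangle)/\sqrt2$ on $O_eI_e$.

The *legs* of $g$ are the qubits $I_e$ of its entering wires and the blocks $O_e$ of its leaving wires, at most ten qubits in all. On them define the unit vector $|\Gamma_g\rangle\propto\sum_u|u\rangle\otimes\overline{V_g|u\rangle}$. If $g$ has $a$ inputs and is not a test, the teleportation identity reads
$$\Big(\prod_{e\text{ entering }g}\Phi_e\Big)\,|\bar\phi\rangle|\Gamma_g\rangle=2^{-a}\,|\Phi\rangle^{\otimes a}\,\overline{V_g|\phi\rangle}.\tag{5}$$
For a test, $|\Gamma_g\rangle=|1\rangle$ and the factor is $2^{-1/2}$.

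Let $W_r$ be the span of the vectors obtained from $|\Gamma_g\rangle$ by Paulis of weight at most $r$, with $W_{-1}=0$. Let $Q_r$ project onto $W_r\cap W_{r-1}^\perp$. The *level* operator is $D_g=\sum_{r\le10}rQ_r$, and its kernel is spanned by $|\Gamma_g\rangle$.

**Lemma 8 (Level Lemma).** *(a) There is $c_0>0$, depending only on the gate set, such that every unit vector $\psi$ of level $r\ge1$ satisfies $\sum_P\|Q_{r-1}P\psi\|^2\ge c_0$. The sum is over single-qubit Paulis on the legs.*

*(b) Let $g$ be unitary, and let $\Pi$ be the code projector on its leaving blocks. The partial trace of $\Pi Q_r\Pi$ over the input legs is a multiple of $\Pi$.*

*Proof.* (a) Each $P\psi$ is orthogonal to $W_{r-2}$. If the sum vanishes, then each $P\psi$ is orthogonal to $W_{r-1}$. So $\psi$ is orthogonal to $W_{r-1}+\sum_PPW_{r-1}=W_r$, a contradiction. The sum is thus a positive definite form on each level, and there are finitely many gates and levels.

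(b) The vectors spanning $W_r$ have definite syndromes, so $\Pi$ commutes with $Q_r$. The vectors $P|\Gamma_g\rangle$, with $P$ a Pauli on the at most two input legs, form an orthonormal basis of the range of $\Pi$. A weight-one Pauli on a leaving block has a nontrivial syndrome. Hence $\Pi Q_r\Pi$ projects onto the span of those basis vectors for which $P$ has weight $r$. Each of them is maximally mixed on the output code space. ∎

The main step is the following reduction.

**Theorem 9 (Reduction from quantum circuits).** *There are constants $k,\beta_0$ and a randomized polynomial-time algorithm with the following property. Its input is a circuit $C$ of size $\mathrm{poly}(n)$ whose acceptance probability is within $2^{-n}$ of some $b\in\{0,1\}$. It outputs a $k$-bounded Hamiltonian $H$, a qubit $q$ and a time $t_*=\mathrm{poly}(n)$. For every $\beta\ge\beta_0$, every $\beta$-admissible $\gamma$ and all large $n$, measuring $q$ in $e^{t_*\mathcal L}\rho_0$ gives $b$ with probability at least $1-10^{-4}$, averaged over the choices of the algorithm.*

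*Proof.* Let $\zeta=10^{-6}$, and obtain $\tilde C$ from Lemma 4 with parameter $\zeta^2/4$. Number its layers $5,\dots,T$. On its output wire append an identity gate in layer $T+1$, called the *buffer*, and a test in layer $T+2$. Put $T'=T+12$.

Take an expander of constant degree $d_0$ with $144\lambda^2\le\zeta/2$, on $M\ge nt_*$ vertices. For each vertex $a$, take a copy of the extended circuit, a *latch* bit $z_a$, and a trigger $w_a$ of stage $T+4$. Each gate $g$ in layer $i$ of each copy gets its legs, a *flag* bit $f_g$, a trigger $y_g$ of stage $i-2$, and a trigger $x_g$ of stage $i$. We say that $g$ is *fired* when $f_g=1$.

Colour the wires greedily with colours $\chi(e)\in\{0,\dots,6\}$, so that wires sharing a gate have different colours. Set
$$J=d_0+1,\quad h=J+1,\quad\Delta=2h,\quad\Delta'=4^9\Delta,\quad\Lambda=11\Delta'.$$
The Hamiltonian is $H=H_A+H_B+G+H_{\rm latch}+H_{\rm clock}$, where
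$$\begin{aligned}
H_A&=\Delta'\sum_g(1-f_g)D_g,\\
H_B&=\Delta\sum_{e:\,g\to g'}4^{\chi(e)}\big[f_g(1-\Pi_e)+2f_gf_{g'}(1-\Phi_e)\big],\\
G&=\sum_gf_g\big[\Lambda(1-y_g)+h(1-2x_g)\big],\\
H_{\rm latch}&=\sum_{\text{edges }aa'}[z_a\ne z_{a'}]+J\sum_a(1-w_a)[z_a\ne f_{{\rm test}(a)}].
\end{aligned}$$
We call the two terms of $H_B$ belonging to $e$ its *code term* and its *wire term*. A dangling wire has only a code term. The output qubit $q$ is a uniformly random latch bit.

The term of $H_A$ on the legs of $g$ contains the factor $1-f_g$, and every term of $H_B$ on those legs contains $f_g$. These terms commute because the flag projectors are orthogonal, as in [GMV17]. Also $\Phi_e\le\Pi_e$, and all remaining terms are functions of bits. So $H$ is $k$-bounded for a constant $k$. The remaining constants are chosen in the order $\epsilon,R,d,\beta_0$.

Here is how the system is meant to work. While $y_g=0$, the flag is held at $0$ and the bath cools the legs to $|\Gamma_g\rangle$. When $x_g$ turns on, firing releases energy, provided that the entering wires end up in the state $|\Phi\rangle$. The other outcomes of the Bell measurement are uphill. The bath therefore selects the outcome in (5), and no Pauli correction is needed. Uphill jumps do occur at a small constant rate, and we treat them as faults of $\tilde C$. The latch copies the flags of the tests and then holds their majority.

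**Trajectories.** Write $\rho_0$ as a mixture of joint eigenvectors of all terms and all bits. Each trajectory remains such an eigenvector. Indeed, given the bits, the terms touching a qubit that are not functions of bits are either one term of $H_A$, or projectors weighted by distinct powers of two. The value of $H_q$ therefore determines the value of each of them. Now $K_q$ commutes with $H_q$, and $P_q(\omega)$ shifts it by $\omega$. We say that a term of $H_A$ or $H_B$ is *violated* if its value is nonzero.

The total jump rate of the legs of a gate is at most $15$, as is that of its flag. Give each gate two Poisson processes of rate $15$, one for the flag and one for the legs, with uniform marks in $[0,15]$. At a ring, lay out the current jump rates as disjoint subintervals of $[0,15]$, with downhill jumps packed at the left end and uphill jumps at the right end. Perform the jump, if any, whose interval contains the mark. This generates the correct trajectories.

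Let $\kappa=\min(1/32,c_0/4)$. A ring is *cold* if its mark is below $\kappa$, and *hot* if its mark exceeds $15(1-e^{-\beta})$. Uphill jumps occur only at hot rings. A cold ring causes a downhill jump whenever the total downhill rate is at least $\kappa$.

From now on we work on the event of Lemma 7. Call a gate $g$ in layer $i$ *sound* if:

- $x_g$ and $y_g$ are punctual;
- $g$ has no hot ring in $[\tau_{i-3},\tau_{i+6}]$;
- $g$ has a cold flag ring in $\tau_{i-3}+[0,R]$, ten cold leg rings in $\tau_{i-3}+[R,2R]$, and a cold flag ring in $\tau_i+[R,2R]$.

Given the randomness of the clock, the last two conditions are independent for different gates. They fail with probability at most $\epsilon$ if $R$ is large and then $\beta_0$ is large.

Regard the gates as vertices of a graph whose edges are the wires. Call a gate *protected* if all gates within distance $3$ are sound, and let $F$ be the set of unprotected gates. By the remarks after Definition 3, $F$ is $\epsilon'$-local, where $\epsilon'\to0$ as $\epsilon\to0$.

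A copy is *successful* if its gates in $F$ form a benign set of $\tilde C$, its buffer and the preceding gate are protected, and its trigger $w_a$ is punctual. For small $\epsilon\le\zeta/2$, a copy is unsuccessful with probability at most $\zeta^2/2$. By Markov's inequality, all but $\zeta M/2$ copies are successful, except with probability $\zeta+o(1)$.

**Flags.** Let $g$ be a sound gate in layer $i$. On $[\tau_{i-3},\tau_{i-2}]$ we have $y_g=0$. The weight $\Lambda$ exceeds the sum of all other energy changes in a flip of $f_g$, so unfiring is downhill and firing is uphill. The first cold flag ring therefore leaves $f_g=0$.

After that, the only nonzero term on the legs is $\Delta'D_g$. By Lemma 8(a), each cold leg ring lowers the level if it is positive, and nothing raises it. So the legs are in the state $|\Gamma_g\rangle$ at time $\tau_{i-2}$. The flag stays at $0$ until $\tau_i$, because firing from level $0$ with $x_g=0$ costs at least $h-J=1$.

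Call $g$ *active* during $[\tau_{i-2},\tau_{i+6}]$. We claim the following.

> **(I)** While a sound gate is active, its term in $H_A$ and the code terms of its leaving wires are not violated. A wire term between two active sound gates is not violated.

Each assertion holds at the start of its interval, when the relevant flag is $0$. A term can change only through a jump of a qubit that it touches. Every jump that would create one of these violations is uphill, and so is excluded by soundness:

- A leg jump that raises the level is uphill.
- A Pauli on a leaving block of a fired gate violates the code term, and cannot repair the wire term.
- A Pauli on $I_e$ maps $|\Phi\rangle$ to an orthogonal state.
- Firing from level $0$ into any violation costs at least $\Delta-h-J=1$.
- Unfiring can happen only after $\tau_i$, when $y_g=1$. Unfiring into a positive level costs $\Delta'$ or more, which exceeds everything that it can release.

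This proves (I). Next we show:

> **(II)** If $g$ is not a test, and $g$ and its neighbours are sound, then $f_g=1$ on $[\tau_{i+1},\tau_{i+5}]$.

By (I), no term touching $f_g$ is violated on $[\tau_i,\tau_{i+5}]$. After $\tau_i+R$ we have $x_g=y_g=1$, so unfiring is uphill and firing without a violation is downhill. Until $\tau_{i+1}$, the successors of $g$ are unfired, and the blocks of its fired predecessors are in the code space. The input legs of $|\Gamma_g\rangle$ are maximally mixed, so the downhill component has squared norm at least $1/16$. The cold flag ring in $\tau_i+[R,2R]$ therefore fires $g$ if it has not fired already. This proves (II).

**Teleportation.** Let $g$ be a protected gate in layer $i\le T$. Let $\mathcal R_g$ consist of its legs and the blocks $O_e$ of its entering wires. These registers are disjoint for different gates in one layer. Define
$$\mathcal T_g=\Big(\prod_{e\text{ entering }g}\Phi_e\Big)|\Gamma_g\rangle\langle\Gamma_g|.$$
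We claim:

> **(III)** On $[\tau_i,\tau_{i+1}]$ the trajectory is multiplied by $\bigotimes_g\mathcal T_g\Omega_g$, over the protected gates of layer $i$, tensored with an operator on the other qubits. Here $\Omega_g$ is a product of operators on those entering blocks that come from preparations. Each preserves the code space and has $|\bar0\rangle$ as an eigenvector.

During this interval, the predecessors of $g$ and their predecessors are fired, by (II). Its successors and their successors are unfired. By (I), none of the terms considered below is violated. Consequently, only the qubits of $\mathcal R_g$ and the flags of $g$ and its neighbours have operators $P_q(\omega)$ or $K_q$ that act on $\mathcal R_g$.

We first consider the evolution between jumps. A non-scalar $K_q$ would weakly measure the data even when no jump occurs, so we check every case.

- *A leg of an unfired gate.* The operator $K_q$ acts on the legs and commutes with $D_g$. It is a scalar on $|\Gamma_g\rangle$.
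- *A leg of a fired gate.* If $q=I_e$, then $K_q$ acts on $O_eI_e$ and commutes with the rank-one projector $\Phi_e$, so it is a scalar. If $q\in O_e$, every Pauli violates the code term, and also the wire term if both flags are $1$. Only one frequency occurs, so $K_q$ is again a scalar.
- *An unfired flag.* The frequencies are determined by the outcomes of measuring $\Phi_e$ on the entering wires whose source is fired. The input legs are maximally mixed. Each outcome projector, compressed to $|\Gamma\rangle$, is therefore a scalar on the code space, and so is $K_q$.
- *The fired flag of a unitary gate.* Here $K_q$ is a combination of the projectors $Q_r$, compressed to the subspace with no violations. All entering wires are in the state $|\Phi\rangle$, so the compression takes the partial trace over the input legs. It is a scalar by Lemma 8(b).
- *The fired flag of a preparation, with leaving wire $e$.* If the successor is fired, $K_q$ is a scalar on $|\Phi\rangle$. Otherwise $K_q$ is a combination of the operators $\Pi_eQ_r\Pi_e$, which have $|\bar0\rangle$ as an eigenvector. If the preparation is $g$ itself, its block is in this state and $K_q$ acts as a scalar. If it is a predecessor, $K_q$ contributes to $\Omega_g$.

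Now consider the jumps of these qubits. Each is uphill or acts as a scalar, apart from two. Firing $g$ without a violation applies $\mathcal T_g$. Unfiring $g$ into level $0$ applies $\mathcal T_g^\dagger$, and can occur while $x_g$ is still changing. By (5), $\mathcal T_g^\dagger\mathcal T_g$ is a multiple of $|\Gamma_g\rangle\langle\Gamma_g|$ on encoded inputs, so such a reversal has no effect on the data. The gate is unfired at $\tau_i$ and fired at $\tau_{i+1}$. This proves (III).

**Correctness of one copy.** Fix a successful copy. For $i\le T$, contract the maps $V_g$ of its protected gates in layers up to $i$. Insert arbitrary kets on wires coming from $F$. Insert arbitrary bras on wires that leave a layer before $i$ and are discarded or enter $F$. Let $\mathcal N_i$ be the span of the resulting vectors. These live on the wires leaving the protected gates of layer $i$.

We claim that at time $\tau_{i+1}$ the trajectory lies in the tensor product of $\overline{\mathcal N_i}$, on the blocks of those wires, with the space of all other qubits. For the induction step, consider the state at time $\tau_i$. Expand in a basis the blocks of $\mathcal N_{i-1}$ that do not enter a protected gate, which gives the bras. Expand in a basis the blocks entering protected gates from $F$, which gives the kets. The latter blocks are in the code space, by (I) and (II).

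Now apply (III) and (5). A factor of $\Omega_g$ is a scalar if its preparation is protected, and otherwise only changes an arbitrary ket. The operator on the other qubits is irrelevant. This proves the claim.

Every vector of $\mathcal N_T$, extended by $|0\rangle$ on the last-layer wires leaving $F$, lies in the span described in Lemma 4(b). To see this, replace the gates of $F$ by rank-one maps. Hence at time $\tau_{T+1}$ the output block of $\tilde C$ is in the state $|\bar b\rangle$, up to a component of squared norm at most $2^{-n}$.

**Readout.** At the stopping time $\tau_{T+1}$, consider all copies in which the last gate on the output wire is fired, the buffer is unfired, and this norm bound holds. Project their output blocks onto $|\bar b\rangle$ and renormalize. By the Markov property, this changes the final probability by at most $(M2^{-n})^{1/2}=o(1)$. It changes the value of no term, so Lemma 7, (I) and (II) apply to the modified trajectory.

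In a successful copy, the proof of (III) now applies to the buffer, with one difference. The operator $K_q$ of the unfired test flag is not a scalar, but it is diagonal in the basis $|\bar0\rangle,|\bar1\rangle$ of the buffer's block. It therefore does no harm, and that block holds $|\bar b\rangle$ at time $\tau_{T+2}$.

The buffer and its predecessor stay fired until $\tau_{T+5}$, so the same case analysis shows that the block holds $|\bar b\rangle$ whenever the test is unfired. If $b=0$, firing the test always violates its wire term, and the test stays unfired. If $b=1$, the downhill firing rate is at least $1/4$ once its trigger is on, and the test fires and stays fired as in (II). In both cases the flag of the test equals $b$ on $[\tau_{T+3},\tau_{T+5}]$.

The latch is $\zeta$-typical with probability $1-o(1)$, and we may assume $e^{-\beta_0}\le\zeta$ and $e^{-R}\le\zeta$. Let $\mu$ be the fraction of latch bits different from $b$. On $[\tau_{T+3},\tau_{T+4}]$ each successful copy has $w_a=0$, so its latch bit is pushed to $b$, because $J>d_0$. Lemma 6 gives $\mu(\tau_{T+4})\le9\zeta$.

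At each later time, at most $\zeta M/2$ copies have both $w_a=0$ and a wrong test flag. Until $\tau_{T+5}$ this holds because such copies are unsuccessful. From $\tau_{T+4}+R$ on it holds by item 3 of Lemma 7. As long as $\mu\le1/4$, inequality (1) shows that all but $\zeta M/2$ latch bits have at most $d_0/3$ wrong neighbours. So all but $\zeta M$ latch bits are pushed to $b$. By Lemma 6, $\mu$ stays at most $17\zeta$, and in particular never reaches $1/4$, up to time $t_*$.

The total error probability is at most $18\zeta+o(1)<10^{-4}$. ∎

The main theorem now follows.

*Proof of Theorem 5.* For a $k$-bounded Hamiltonian, $\mathcal L$ is a sum of polynomially many efficiently computable Lindbladians, each of constant norm and acting on a constant number of qubits. Such an evolution can be simulated for polynomial time by a polynomial-size quantum circuit [KBGKE11]. The problem is therefore in $\mathsf{BQP}$.

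For hardness, amplify a $\mathsf{BQP}$ circuit to error $2^{-n}$ and apply Theorem 9. By Markov's inequality, with probability at least $0.99$ the resulting instance satisfies the promise and has the right answer. This covers $\beta\ge\beta_0$. For smaller $\beta$, multiply $H$ by an integer $r\ge\beta_0/\beta$. The dynamics is then that of $H$ with rates $\gamma(r\omega)$, which are $r\beta$-admissible. ∎

## 4 Conclusions

A time-independent commuting Hamiltonian of bounded degree can carry out any quantum computation while it cools from infinite temperature to a constant one. In particular, this process has no efficient classical simulation unless $\mathsf{BPP}=\mathsf{BQP}$. The free energy that pays for error correction is stored in the metastable phase of the clock.

That storage relies on expansion, and we do not know whether the result holds on a finite-dimensional lattice. We also do not know how to derandomize the reduction, or whether the Gibbs state at constant temperature can encode a general quantum computation.

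## Appendix A: Proof of Lemma 4

We use the combinatorial core of the measurement-free threshold theorem of Aharonov and Ben-Or, with their sparseness parameter for faults set to one. It supplies constants $\ell,s,A$ and a code that encodes one qubit in $\ell$ qubits and corrects $s+1$ errors.

The $r$-fold simulation of a circuit replaces each qubit by an $r$-block, which consists of $\ell$ blocks of order $r-1$. It replaces each gate or idle step by an $r$-rectangle, which is a disjoint union of at most $A$ rectangles of order $r-1$. A $0$-block is a qubit. A $0$-rectangle is one operation, which we write as at most $A$ preparations and one- and two-qubit gates from a fixed set.

A set is *sparse* in a $0$-rectangle or a $0$-block if it misses it. A set of gates is sparse in an $r$-rectangle if it is sparse in all but at most one of its $(r-1)$-rectangles. A set of qubits is sparse in an $r$-block if it is sparse in all but at most $s$ of its $(r-1)$-blocks.

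**Lemma 10 ([AB08]).** *Insert Pauli faults in the $r$-fold simulation of $C$, on a set that is sparse in every $r$-rectangle. The final state, including all ancillas and discarded qubits, has the form*
$$\sum_EE\,\mathrm{Enc}_r\big(C|0\cdots0\rangle\big)\otimes|{\rm junk}_E\rangle,$$
*where each $E$ is a Pauli operator whose support is sparse in every block.*

The bound on errors holds at the end of each rectangle, so the qubits of $C$ may finish at different times. We add a final decoding of the output block from the bottom up, a standard step (compare [Kni05]).

*Proof of Lemma 4.* Let Dec be a fixed circuit that maps a block with at most $s+1$ errors to its logical qubit and a syndrome. Enlarge $A$ so that Dec has at most $A$ gates. After simulating $C$, apply Dec to each $1$-block of the output block, then to each group of $\ell$ outputs, and so on. This is a tree of depth $O(r)$. Meanwhile run idle $r$-rectangles on all other blocks, and stop them when the tree finishes. The resulting circuit is $\tilde C$.

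Call a node of the tree *spoiled* if it contains a gate of $F$ or has two spoiled children. Call $F$ benign if it is sparse in every $r$-rectangle and the root is not spoiled.

(a) If $F$ is not sparse in a $j$-rectangle, it contains a witness. For $j=0$ this is one gate, and otherwise it is a union of witnesses from two different subrectangles. Let $u_j$ bound the sum of $\epsilon_0^{|S|}$ over these witnesses $S$. Then $u_0\le A\epsilon_0$ and $u_j\le A^2u_{j-1}^2$, so $u_r\le(A^3\epsilon_0)^{2^r}$.

The corresponding sums for spoiled nodes satisfy $v_0=0$ and $v_j\le A\epsilon_0+\ell^2v_{j-1}^2$. Thus $v_r\le2A\epsilon_0$ when $4\ell^2A\epsilon_0\le1$. Take $\epsilon_0$ a small constant and $r=\log_2\log_2|C|+O(1)$. The total failure probability is then at most $\zeta$, and $\tilde C$ has polynomial size.

(b) Complete the interrupted idle rectangles without faults. This is an isometry on the wires other than the output, so it affects neither side of the identity to be proved. Any linear replacement of a gate is a linear combination of Pauli faults. We may therefore apply Lemma 10 and consider one error $E$ at a time.

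Suppose that a node of the tree is unspoiled and that $E$ is sparse in its block. We claim that it outputs its logical qubit and leaves behind a vector independent of that qubit. Indeed, at most $s+1$ of its children fail one of these two conditions. By induction the others output their qubits correctly, and Dec corrects the rest. In particular, the claim holds at the root.

Every vector in the span in (b) is therefore a linear combination of vectors
$$E'\,\mathrm{Enc}'_r\big(C|0\cdots0\rangle\big)\otimes|{\rm junk}\rangle,$$
where $\mathrm{Enc}'_r$ encodes all qubits except the output, and $E'$ is sparse in each block. The bras on discarded wires act only on the junk. Sparse errors are correctable, so the Knill–Laflamme conditions show that $\mathrm{Enc}'^\dagger_rE''^\dagger E'\,\mathrm{Enc}'_r$ is a scalar for any two of them. Any two vectors $\psi,\psi'$ of the displayed form thus satisfy
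$$\langle\psi'|\,(|1\rangle\langle1|_{\rm out})\,|\psi\rangle=p\langle\psi'|\psi\rangle,$$
and (b) follows by linearity. ∎
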